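# Power convexity for the complex Monge–Ampère equation holds exactly in dimensions at most two

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $u$ solve $\det(u_{j\bar l})=1$ in a bounded convex domain of $\mathbb C^n$, with zero boundary values. For $n=2$ we strengthen the known convexity of $-\sqrt{-u}$ to an inequality for Minkowski sums of arbitrary convex domains. For every $n\ge3$ we show that $u$ has a nonconvex sublevel set for an open dense set of convex domains. This answers a question of Zhang and Zhou in the negative, and the same holds for all complex $k$-Hessian equations with $k\ge3$. For $n\ge7$, a sublevel set of the Monge–Ampère solution can have arbitrarily many components.

## 1. Introduction

Let $\mathcal K_n$ be the set of bounded convex domains in $\mathbb C^n$, with the Hausdorff distance. A domain is *strongly convex* if its boundary is smooth with positive definite second fundamental form. For $\Omega\in\mathcal K_n$, let $u_\Omega$ be the admissible solution of
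$$\sigma_k(u_{j\bar l})=1\ \text{ in }\Omega,\qquad u=0\ \text{ on }\partial\Omega, \tag{1}$$
extended by zero (see §2). Unless stated otherwise $k=n$, so that the equation is $\det(u_{j\bar l})=1$.

### Previous results

For $n=1$, Makar-Limanov [ML] proved that $-\sqrt{-u_\Omega}$ is convex. For strongly convex domains in $\mathbb C^2$, strict convexity was proved by Zhang–Zhou [ZZ] and by Chen–Hu–Sheng [CHS]. The case $n\ge3$ is posed as an open question in [ZZ, Remark 1.2]. In [CHS] it is observed that a quadratic form in the proof loses its sign when $n\ge3$, which does not decide the question.

For related problems, Chen–Li–Ma [CLM] proved log-concavity and a Brunn–Minkowski inequality for the complex $\sigma_2$ eigenvalue problem. Li–Ma–Qiu–Salani [LMQS] proved power convexity for the real $\sigma_2$ equation. They also constructed elongated convex domains in $\mathbb R^4$ on which the solution of the real $\sigma_3$ equation has a nonconvex sublevel set.

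### New results

**Theorem 1.** *Let $\Omega_0,\Omega_1\in\mathcal K_2$. For all $z_0\in\Omega_0$ and $z_1\in\Omega_1$,*
$$\sqrt{-u_{\Omega_0+\Omega_1}(z_0+z_1)}\ \ge\ \sqrt{-u_{\Omega_0}(z_0)}+\sqrt{-u_{\Omega_1}(z_1)}. \tag{2}$$
*Consequently:*

*(a) For every $\Omega\in\mathcal K_2$, the function $-\sqrt{-u_\Omega}$ is convex in $\Omega$. If $u_\Omega\in C^4(\Omega)$, its Hessian is positive definite.*

*(b) The functional $\mathcal T(\Omega)=\int_\Omega(-u_\Omega)$ satisfies*
$$\mathcal T(\Omega_0+\Omega_1)^{1/6}\ge\mathcal T(\Omega_0)^{1/6}+\mathcal T(\Omega_1)^{1/6},$$
*with equality if and only if the two domains are homothetic.*

Part (a) contains the theorem of [ZZ, CHS]. The new content is (2) and (b). The next two theorems are our main results.

**Theorem 2.** *Let $3\le k\le n$. There is an open dense set $\mathcal O\subset\mathcal K_n$ with the following property. For every $\Omega\in\mathcal O$, some sublevel set $\{u_\Omega<c\}$, $c<0$, meets some complex line in a disconnected set.*

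Such a sublevel set is neither convex nor $\mathbb C$-convex, so no strictly increasing function of $u_\Omega$ is convex. Strongly convex domains are dense in $\mathcal K_n$. Hence there are strongly convex counterexamples arbitrarily close to every convex domain, including the ball.

**Corollary.** *For the complex Monge–Ampère equation, $-\sqrt{-u_\Omega}$ is convex for all strongly convex $\Omega\subset\mathbb C^n$ if and only if $n\le2$.*

**Theorem 3.** *Let $k=n\ge7$. For every $J$ there is a strongly convex $\Omega\subset\mathbb C^n$ such that a sublevel set of $u_\Omega$ has at least $J$ connected components. In particular, $u_\Omega$ has at least $J$ local minima.*

We do not know whether disconnected sublevel sets occur for $3\le n\le6$.

The proof of (2) is a concavity maximum principle in the tradition of Korevaar [Ko], Kennington [Ke] and Borell [B]. Transferring a midpoint defect from a model to the true solution by comparison is also the strategy of Qiu [Q] for the special Lagrangian equation. The use of an elongated domain in §5.1 follows [LMQS].

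## 2. Standard facts

Let $\Gamma_k$ be the cone of Hermitian matrices with $\sigma_1,\dots,\sigma_k>0$. A $C^2$ function is *admissible* if its complex Hessian lies in $\Gamma_k$.

Suppose $\Omega$ is smooth and bounded, and its Levi form is everywhere nonnegative of rank at least $k-1$. Then (1) has a unique admissible solution in $C^\infty(\overline\Omega)$, by [CKNS] for $k=n$ and by [L] in general. The comparison principle gives
$$\Omega\subset\Omega'\ \Rightarrow\ u_{\Omega'}\le u_\Omega,\qquad u_{r\Omega+b}(rz+b)=r^2u_\Omega(z). \tag{3}$$

On a strongly convex domain, a dimensional multiple of the convex solution of $\det D^2w=1$, $w|_{\partial\Omega}=0$, is a subsolution of (1). Aleksandrov's estimate therefore gives $|u_\Omega|\le C\operatorname{dist}(\cdot,\partial\Omega)^{1/(2n)}$, with $C$ depending only on $n$ and the diameter. Comparison with translates then gives a uniform Hölder bound.

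Nearby convex domains lie between dilates of one another with ratios near $1$. So, by (3), the map $\Omega\mapsto u_\Omega$ extends to all of $\mathcal K_n$ and is **continuous in the uniform norm**. The extension satisfies (3) and agrees with the classical solution when that exists. For $k=n$ it is the usual Bedford–Taylor solution.

The comparison principle passes to uniform limits in the following form.

**(C)** Let $D\subset\Omega$ be open and let $w\in C^2(\overline D)$ be admissible. If $\sigma_k(w_{j\bar l})\ge1$ in $D$ and $w\le u_\Omega$ on $\partial D$, then $w\le u_\Omega$ in $D$. The same holds with all three inequalities reversed.

## 3. Proof of Theorem 1

By continuity, it suffices to treat strongly convex $\Omega_0,\Omega_1$, with $\Omega_0+\Omega_1$ replaced by a strongly convex $\Omega\supset\overline\Omega_0+\overline\Omega_1$. Put $V_j=\sqrt{-u_{\Omega_j}}$ and suppose that
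$$\Lambda:=\max_{\overline\Omega_0\times\overline\Omega_1}\frac{V_0(z_0)+V_1(z_1)}{\sqrt{-u_\Omega(z_0+z_1)}}>1 .$$
By (3), the denominator is at least each $V_j(z_j)$. So both $V_j(z_j)$ are positive at a maximum point, and that point is interior.

Set $V=\Lambda\sqrt{-u_\Omega}$. From now on, evaluate $V_0,V_1,V$ at $z_0$, $z_1$, $z_0+z_1$ respectively. Then $V=V_0+V_1$, and the three gradients agree. After a unitary change of coordinates, their common $(1,0)$-part is $\xi\mapsto q\xi^1$ with $q\ge0$.

Let $H_0,H_1,H$ be the Levi forms of $-V_0,-V_1,-V$. The second derivative test along complex lines gives
$$H(\xi_0+\xi_1)\le H_0(\xi_0)+H_1(\xi_1)\qquad(\xi_0,\xi_1\in\mathbb C^2). \tag{4}$$
The Levi form of $-V_j^2$ is $A_j(\xi)=2V_jH_j(\xi)-2q^2|\xi^1|^2$, and $\det A_j=1$. The corresponding form $A$ of $-V^2$ has determinant $\Lambda^4$.

Gram–Schmidt gives $A_j$-orthogonal vectors $\xi_j=(\alpha_j,*)$ and $\eta_j=(0,\beta_j)$ with $\alpha_j,\beta_j>0$ and $A_j(\xi_j)=A_j(\eta_j)=\alpha_j\beta_j$. Rescale each pair so that $\alpha_j(\beta_j+q^2\alpha_j)=V_j^2$. Then $H_j(\xi_j)+H_j(\eta_j)=V_j$.

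Let $\xi,\eta,\alpha,\beta$ denote the sums over $j=0,1$. Hadamard's inequality gives $A(\xi)A(\eta)\ge\Lambda^4\alpha^2\beta^2$. Using (4), then the arithmetic–geometric mean inequality, and finally Cauchy–Schwarz, we get
$$V^2\ge V\big(H(\xi)+H(\eta)\big)\ge\Lambda^2\alpha\beta+q^2\alpha^2>\alpha(\beta+q^2\alpha)\ge(V_0+V_1)^2 .$$
This contradiction proves (2).

**(a)** Applying (2) to $(1-t)\Omega$ and $t\Omega$ shows that $v=-\sqrt{-u_\Omega}$ is convex. If $u_\Omega\in C^4(\Omega)$, the constant rank theorem of [ZZ, §§3–4] says that the Hessian of this convex function has constant rank. For small $\varepsilon>0$, the function $v-\varepsilon|z|^2$ has an interior minimum. So the rank is full.

**(b)** By (a), $\widehat\Omega=\{(z,w)\in\Omega\times\mathbb C:|w|^2<-u_\Omega(z)\}$ is a convex set in $\mathbb R^6$, of volume $\pi\mathcal T(\Omega)$. By (2), $\widehat\Omega_0+\widehat\Omega_1\subset\widehat{\Omega_0+\Omega_1}$. The classical Brunn–Minkowski theorem gives the inequality. Equality forces the $\widehat\Omega_j$, and hence their projections $\Omega_j$, to be homothetic. The converse follows from (3). ∎

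## 4. Proof of Theorem 2

Let $\mathcal O$ be the set of $\Omega\in\mathcal K_n$ for which there is a complex affine map $\ell:\mathbb C\to\mathbb C^n$ with
$$\max\{u_\Omega(\ell(1)),u_\Omega(\ell(-1))\}<\inf_{\tau\in\mathbb R}u_\Omega(\ell(i\tau)). \tag{5}$$
For $c$ strictly between the two sides, $\{u_\Omega<c\}\cap\ell(\mathbb C)$ is disconnected. By §2, $\mathcal O$ is open and invariant under translations and dilations. It remains to prove that it is dense.

Write $z_j=x_j+iy_j$ for $0\le j\le n-1$, with standard basis $e_j$. Put
$$m=k-1\ge2,\qquad x'=(x_1,\dots,x_m),\qquad \rho=\tfrac12|x'|^2-x_0,\qquad \mathcal Hw=4(w_{j\bar l}).$$
For functions of $x$ alone, $\mathcal Hw=D_x^2w$.

### 4.1. Preparing the boundary

Start with a strongly convex domain $\{\rho^*<0\}$, where $D^2\rho^*>0$. Translate it so that it contains $0$ and the infimum of $x_0$ on it is close to $0$. For small $\kappa>0$, replace $\rho^*$ by a regularized maximum of $\rho^*$ and $\frac\kappa2|x'|^2-x_0$. The new domain is smooth, convex, and as close as we like to the old one.

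Its Levi form is positive definite where $\rho^*$ enters with positive weight. At other boundary points, the complex tangent space is a graph over $(z_1,\dots,z_{n-1})$, so the Levi form has rank at least $m$.

After a dilation, it therefore suffices to approximate a domain $\Omega\in\mathcal K_n$ such that
$$\Omega\subset\{\rho<0\},\qquad \Omega=\{\rho<0\}\text{ near }0,\qquad u_\Omega\in C^\infty(\overline\Omega).$$

By Hopf's lemma there is $c_0>0$ such that $u=c_0u_\Omega$ equals $\theta\rho$ near $0$, with $\theta$ smooth and $\theta(0)=1$. Then $\sigma_k(\mathcal Hu)=\gamma$ for a constant $\gamma>0$.

Let $A=\mathcal Hu(0)\in\Gamma_k$. Its block with indices $\ge1$ is $\operatorname{diag}(I_m,0)$. Moreover,
$$(A_{j0})_{1\le j\le m}=a+ib,\qquad a=-\nabla_{x'}\theta(0),\quad b\in\mathbb R^m.$$
Put $E=bb^T+\big(\sum_{j>m}|A_{j0}|^2\big)I_m\ge0$. After a real rotation of $(z_1,\dots,z_m)$, we may assume that $E$ is diagonal.

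### 4.2. Three half-space profiles

For a function $\phi(s,X)$ on $[0,\infty)\times\mathbb R^m$, put $\Phi(z)=\phi(x_0,x'+ax_0)$ and $S=I+\phi_{XX}$. When $S>0$,
$$\sigma_k(A+\mathcal H\Phi)=\det S\,\Big[\gamma+\phi_{ss}-\phi_{sX}^TS^{-1}\phi_{sX}-\operatorname{tr}\big(E(S^{-1}-I)\big)\Big]. \tag{6}$$
To check this, sum the principal $k\times k$ minors.

- By Schur's formula, the minor on $\{0,\dots,m\}$ is
$$\det S\,\big[A_{00}-|a|^2+\phi_{ss}-\phi_{sX}^TS^{-1}\phi_{sX}-b^TS^{-1}b\big].$$
- For each $j>m$, the minors containing $0$, $j$, and no other index above $m$ sum to $-|A_{j0}|^2\det S\operatorname{tr}S^{-1}$.
- All other minors vanish.

Taking $\phi=0$ gives $\gamma=A_{00}-|a|^2-\operatorname{tr}E$, and (6) follows.

Given $\psi(s,p)$ with small $C^2$ norm, define $\phi$ by the partial Legendre transform
$$\tfrac12|X|^2+\phi(s,X)=\sup_{p\in\mathbb R^m}\big[p\cdot X-\tfrac12|p|^2-\psi(s,p)\big]. \tag{7}$$
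At corresponding points,
$$S^{-1}=I+\psi_{pp},\qquad \phi_{sX}=-S\psi_{sp},\qquad \phi_{ss}=-\psi_{ss}+\psi_{sp}^TS\psi_{sp}.$$
So (6) becomes
$$\sigma_k(A+\mathcal H\Phi)=\gamma-\det S\cdot\mathcal R[\psi],$$
where
$$\mathcal R[\psi]=\psi_{ss}+\operatorname{tr}(E\psi_{pp})+\gamma\big(\det(I+\psi_{pp})-1\big).$$

We now use $m\ge2$. Let $\lambda_j=\sqrt{\gamma+E_{jj}}$ for $j=1,2$, let $\lambda=\min(\lambda_1,\lambda_2)$, and let
$$\omega(s)=\frac{\gamma}{2\lambda_1\lambda_2}\Big(e^{-\sqrt{\lambda_1^2+\lambda_2^2}\,s}-e^{-(\lambda_1+\lambda_2)s}\Big).$$
Then $\omega(0)=0$, $\omega(1)>0$, and $\omega''-(\lambda_1^2+\lambda_2^2)\omega=-\gamma e^{-(\lambda_1+\lambda_2)s}$. Define
$$\psi_1=2\varepsilon e^{-\lambda_1s}\cos p_1,\qquad \psi_{-1}=-2\varepsilon e^{-\lambda_2s}\cos p_2,$$
$$\psi_0=\tfrac12(\psi_1+\psi_{-1})-\varepsilon^2\omega(s)\cos p_1\cos p_2+M\varepsilon^3(1-e^{-\lambda s}).$$
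We have $\mathcal R[\psi_{\pm1}]=0$ exactly. In $\mathcal R[\psi_0]$, the terms of order $\varepsilon$ and $\varepsilon^2$ cancel. Hence $\mathcal R[\psi_0]\le(C-M\lambda^2)\varepsilon^3e^{-\lambda s}$, with $C$ independent of $M$.

Fix $M\ge C/\lambda^2$, and then fix $\varepsilon\in(0,\frac12)$ small. Let $\phi_j$ and $\Phi_j$ correspond to $\psi_j$ under (7). The $\phi_j$ are bounded and Lipschitz, and $|D^2\phi_j|\le C\varepsilon e^{-\lambda s}$. In particular, the matrices $A+\mathcal H\Phi_j$ stay in a small ball about $A$ inside $\Gamma_k$. Also,
$$\sigma_k(A+\mathcal H\Phi_{\pm1})=\gamma,\qquad \sigma_k(A+\mathcal H\Phi_0)\ge\gamma. \tag{8}$$

Each $\psi_j$ is even in $p$, so
$$\mu_j:=\min_X\big[\tfrac12|X|^2+\phi_j(1,X)\big]=\phi_j(1,0)=-\psi_j(1,0).$$
Therefore
$$\mu_0-\tfrac12(\mu_1+\mu_{-1})=\varepsilon^2\omega(1)-O(\varepsilon^3)>0. \tag{9}$$

### 4.3. A convex cut

At $s=0$, by contrast, the three profiles are slices of one convex function. Define
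$$G(X,t)=\max\Big\{0,\ 1+\sup_p\Big[-\tfrac12|X-p|^2-\tfrac{1+t}2\psi_1(0,p)-\tfrac{1-t}2\psi_{-1}(0,p)\Big]\Big\}.$$
Then $\frac12|X|^2+G$ is convex in $(X,t)$, since it is the maximum of $\frac12|X|^2$ and a supremum of affine functions. The function $G$ is $1$-Lipschitz in $t$, and
$$0\le G\le2+|t|,\qquad G(X,j)=1+\phi_j(0,X)\quad(j=-1,0,1).$$

For small $\delta>0$, put $L=\delta^{2/3}$ and
$$\Omega_\delta=\{z\in\Omega:\ \rho(z)+\delta^2G(x'/\delta,\,y_1/L)<0\},\qquad u_\delta=c_0u_{\Omega_\delta}.$$
The domain $\Omega_\delta$ is convex. The added term is at most $C\delta^{4/3}$ on $\Omega$, so $\Omega_\delta\to\Omega$. Every point of $\partial\Omega_\delta$ lies within $C\delta^{4/3}$ of $\partial\Omega$. Hence (C) gives
$$|u_\delta-u|\le C\delta^{4/3}\quad\text{on }\overline\Omega_\delta. \tag{10}$$
We will show that $\Omega_\delta\in\mathcal O$ for small $\delta$.

For $j\in\{-1,0,1\}$, set $z^j=ijLe_1$ and
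$$s=x_0/\delta,\qquad X=(x'+ax_0)/\delta,\qquad d=|z-z^j+\delta e_0|,$$
$$w_j=u+\delta^2\big(1+\phi_j(s,X)\big),\qquad B_j=\delta^{5/4}\big(d^{4/5}+N(x_0+\delta)^{4/5}\big).$$
Let $D_j=\Omega_\delta\cap\{|z-z^j|<\delta^{1/15}\}$. Since $x_0\ge0$ on $\overline\Omega$, we have $d\ge x_0+\delta$ and $d\ge|z-z^j|$.

**Lemma 4.** *For a fixed large $N$ and all small $\delta$,*
$$u_\delta\le w_{\pm1}+B_{\pm1}\ \text{ in }D_{\pm1},\qquad u_\delta\ge w_0-B_0\ \text{ in }D_0 .$$

*Proof.* We check the hypotheses of (C).

*The differential inequalities.* We have $\mathcal Hu=A+O(\delta^{1/15})$ in $D_j$, and $\sigma_k(\mathcal Hu)=\sigma_k(A)$. Since $\sigma_k$ is a polynomial,
$$\sigma_k(\mathcal Hw_j)=\sigma_k\big(A+(\mathcal H\Phi_j)(z/\delta)\big)+O(\delta^{1/15}e^{-\lambda s}). \tag{11}$$
Next, $|\mathcal HB_j|\le C_N\delta^{1/20}$, and
$$\mathcal HB_j\le\delta^{1/20}(1+s)^{-6/5}\big(CI-\tfrac4{25}N e_0e_0^*\big).$$
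For small $\delta$ and $|t|\le1$, the matrices $\mathcal H(w_j+tB_j)$ lie in a fixed compact subset of $\Gamma_k$. On that set $\sigma_k$ is uniformly elliptic. Choosing $N$ large in terms of the ellipticity constants gives
$$\frac{d}{dt}\sigma_k\big(\mathcal H(w_j+tB_j)\big)\le-\delta^{1/20}(1+s)^{-6/5}.$$
This dominates the error in (11). By (8), $w_{\pm1}+B_{\pm1}$ are admissible supersolutions and $w_0-B_0$ is an admissible subsolution.

*The spherical part of $\partial D_j$.* By (10), $|u_\delta-w_j|\le C\delta^{4/3}$ there. On the other hand, $B_j\ge\delta^{5/4+4/75}$, and $\frac54+\frac4{75}<\frac43$.

*The part of $\partial D_j$ on $\partial\Omega_\delta$.* Here $u_\delta=0$ and $\rho=-\delta^2G$, so
$$w_j=\delta^2\big[1+\phi_j(s,X)-\theta\,G(x'/\delta,y_1/L)\big].$$
Since $L^2\le\delta\le d$, we have
$$|G(x'/\delta,y_1/L)-1-\phi_j(0,x'/\delta)|\le d/L,\qquad|\theta-1|\le C(L+d)\le Cd/L.$$
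Also $x_0=\frac12|x'|^2+\delta^2G\le Cd^2$. Therefore
$$|\phi_j(s,X)-\phi_j(0,x'/\delta)|\le C\min(1,s)\le C\sqrt s\le Cd/\sqrt\delta\le Cd/L .$$
Together these give $|w_j|\le C\delta^{4/3}d\le B_j$.

So $|u_\delta-w_j|\le B_j$ on all of $\partial D_j$, and (C) applies. ∎

### 4.4. The complex line

Let $P=\delta\big(e_0-\sum_{j=1}^ma_je_j\big)$, so that $\rho(P)=-\delta+O(\delta^2)$. Define
$$\ell(\zeta)=P+\zeta(he_0+iLe_1),\qquad h=-\delta L\,\theta_{y_1}(0)+\tfrac12\delta^2(\mu_1-\mu_{-1}).$$
We use the identity
$$u-u(P)=\theta\,(\rho-\rho(P))+(\theta-\theta(P))\,\rho(P).$$

*The points $\ell(j)$, $j=\pm1$.* These lie in $D_j$. At them, $s=1+o(1)$, $X=o(1)$ and $B_j=O(\delta^{2+1/20})$. Furthermore,
$$\rho-\rho(P)=-jh,\qquad \theta-\theta(P)=jL\,\theta_{y_1}(0)+O(L^2).$$
Since $\delta L^2=o(\delta^2)$, we get $u-u(P)=-\frac j2\delta^2(\mu_1-\mu_{-1})+o(\delta^2)$. Lemma 4 gives
$$u_\delta(\ell(\pm1))\le u(P)+\delta^2\big(1+\tfrac12(\mu_1+\mu_{-1})+o(1)\big). \tag{12}$$

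*The points $\ell(i\tau)$.* Put $\xi=-\tau L/\delta$. Then $s=1$, $X=\xi e_1$ and $y_0=O(\delta^2|\xi|)$. Suppose the point is in $\Omega_\delta$. Then $\rho<0$ forces $\delta|\xi|\le C\sqrt\delta$, so the point is in $D_0$. There,
$$\rho-\rho(P)=\delta^2(\tfrac12\xi^2-a_1\xi),\qquad\theta-\theta(P)=-a_1\delta\xi+O\big(\delta^2(1+\xi^2)\big).$$
The two terms containing $a_1$ cancel to leading order in $u-u(P)$. Lemma 4 gives, uniformly in $\xi$,
$$u_\delta(\ell(i\tau))\ge u(P)+\delta^2\big(1+\tfrac12\xi^2+\phi_0(1,\xi e_1)-o(1)(1+\xi^2)\big).$$
Since $\phi_0$ is bounded, the definition of $\mu_0$ yields
$$u_\delta(\ell(i\tau))\ge u(P)+\delta^2(1+\mu_0-o(1)). \tag{13}$$
The right side is negative, so (13) also holds outside $\Omega_\delta$, where $u_\delta=0$.

Now (9), (12) and (13) give (5) for $\Omega_\delta$. ∎

## 5. Proof of Theorem 3

The main step is a statement about the real Monge–Ampère equation.

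**Proposition 5.** *Let $n\ge7$. There are a convex body $K\subset\mathbb R^n$ and a smooth function $U(x,t)$ near $K\times\{0\}$, with $D_x^2U>0$ and with $U(\cdot,0)>0$ on $\partial K$, such that:*

*(i) $\det D_x^2U=1+O(t^3)$;*

*(ii) $\min_KU(\cdot,t)=-\mu+O(t^4)$ for some $\mu>0$;*

*(iii) at each point $(x,0)$ where $U=0$, the full Hessian $D^2_{x,t}U$ is positive definite on $\ker dU$.*

### 5.1. Proposition 5 implies Theorem 3

For small $\varepsilon>0$, put
$$\widetilde U=U+\varepsilon^{5/2}\cos(4\pi Jt/\varepsilon),\qquad \Sigma=\{(x,t)\in K\times[-\varepsilon,\varepsilon]:\widetilde U\le0\}.$$
The perturbation is $O(\varepsilon^{1/2})$ in $C^2$. The set $\Sigma$ is compact and connected, and by (iii) it is locally convex. By the Tietze–Nakajima theorem it is convex. Define
$$\Omega=\{x+iy:\ (x,\varepsilon^3y_1)\in\operatorname{int}\Sigma,\ \ |y_j|<\varepsilon^{-2}\text{ for all }j\}\in\mathcal K_n,$$
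and let $w(x+iy)=4\widetilde U(x,\varepsilon^3y_1)$.

The complex Hessian of $w$ is $D_x^2U+O(\varepsilon^3)$. It is uniformly positive definite, with determinant $1+O(\varepsilon^3)$. Let $y^*$ be any point with all $|y_j^*|\le\frac12\varepsilon^{-2}$. For a large constant $C$, (C) gives
$$(1+C\varepsilon^3)w\ \le\ u_\Omega\ \le\ (1-C\varepsilon^3)w+4\|w\|_\infty\,\varepsilon^4|y-y^*|^2 .$$
Indeed, on $\partial\Omega$ the left side is nonpositive and the right side is nonnegative.

Consider the hyperplanes $\varepsilon^3y_1=l\varepsilon/(2J)$, $l=0,\dots,J$. By (ii), on each of them
$$u_\Omega\ge-4\mu+4\varepsilon^{5/2}-O(\varepsilon^3).$$
Midway between any two consecutive hyperplanes there is a point where
$$u_\Omega\le-4\mu-4\varepsilon^{5/2}+O(\varepsilon^3).$$
So $\{u_\Omega<-4\mu\}$ has at least $J$ components. These strict separations persist under small uniform perturbations of $u_\Omega$. By §2, they therefore hold for all nearby strongly convex domains. ∎

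### 5.2. Reduction to a linear problem

Write $x=(s,X)\in(0,\infty)\times\mathbb R^{n-1}$. The function
$$U_0=\frac{|X|^2}{2s}-\frac s2+\frac{s^{n+1}}{n(n+1)}$$
has positive definite Hessian of determinant $1$. Its minimum is at $(s_*,0)$, where $s_*^n=n/2$. The set $\{U_0<0\}$ is bounded and has a conical vertex at the origin. We will perturb $U_0$ near that vertex.

In the coordinates $(s,p)$, with $p=X/s$, the set $\{U_0<0\}$ becomes
$$\mathcal E=\Big\{s>0,\ \ |p|^2+\frac{2s^n}{n(n+1)}<1\Big\}.$$
Below, $\nabla$ and $\Delta$ act in $p$. Put
$$\mathcal L=\partial_s^2+s^{n-2}\Delta,\qquad \beta=\tfrac12(1-|p|^2)-s^n/n.$$
For a function $f(s,p)$, write $e=p\cdot\nabla f-f$ and
$$\Theta[f]=\frac{s^{n-1}e^2-2\beta ef_s-s|p|^2f_s^2}{\beta^2+s^n|p|^2}.$$
On $\overline{\mathcal E}$, the denominator vanishes only at $(s_*,0)$ and on the corner $\{s=0,\ |p|=1\}$.

**Lemma 6.** *For $n\ge7$ there are smooth functions $f,g$ on $\{s>0\}$ such that*
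$$\mathcal Lf=0,\qquad\mathcal Lg=-2s^{n-3}\sigma_2(f_{pp}),\qquad f(s,0)\equiv0,\qquad g(s_*,0)=0,$$
*and $\Theta[f]-g>0$ on $\mathcal E$ outside a compact subset.*

*Proof of Proposition 5, assuming Lemma 6.* Choose $\tau>0$ so small that $\tau<-\min U_0$ and $\Theta[f]-g>0$ on $\{U_0=-\tau\}$. Let $K=\{U_0\le-\tau/2\}$ and
$$W(s,p,t)=\frac s2(1+|p|^2)-\frac{s^{n+1}}{n(n+1)}+tf+\frac{t^2}2g .$$
Near $K\times\{0\}$, solve $X=\nabla W$ for $p$ and set $U=p\cdot X-W+\tau$. Then $U(\cdot,0)=U_0+\tau$.

For (i), we have $\det D_x^2U=-W_{ss}/\det W_{pp}$, and
$$W_{ss}+\det W_{pp}=t\,\mathcal Lf+\tfrac{t^2}2\big(\mathcal Lg+2s^{n-3}\sigma_2(f_{pp})\big)+O(t^3)=O(t^3).$$

For (ii), the minimum of $U(\cdot,t)$ occurs where $p=0$. It is the minimum of $\tau+U_0(s,0)-\frac{t^2}2g(s,0)$ over $s$ near $s_*$. Since $g(s_*,0)=0$, it is constant up to $O(t^4)$.

For (iii), we have $dU=p\cdot dX-W_s\,ds-W_t\,dt$. So the Hessian of $U$ in the variables $(s,X,t)$ is the quadratic form $dp\cdot dX-dW_s\,ds-dW_t\,dt$. At $t=0$ this gives
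$$D^2U=s|dp|^2+s^{n-1}ds^2-2f_s\,ds\,dt-g\,dt^2,\qquad dU=s\,p\cdot dp-\beta\,ds+e\,dt .$$
The form is positive on nonzero vectors with $dt=0$. Its minimum under the constraints $dt=1$, $dU=0$ is
$$-g-\frac{f_s^2}{s^{n-1}}+\frac{(e-\beta f_ss^{1-n})^2}{s|p|^2+\beta^2s^{1-n}}=\Theta[f]-g>0 .$$
This proves (iii). ∎

### 5.3. Proof of Lemma 6

Double integrals are over the half-space $\{s>0\}$.

**Step 1: a solution of $\mathcal Lf=0$.** Let $F(s)=c\sqrt s\,K_{1/n}(\frac2ns^{n/2})$, where $K_{1/n}$ is the modified Bessel function and $c$ is chosen so that $F(0)=1$. Then $F''=s^{n-2}F$. The function $F$ is positive and decreasing, with $F'(0)<0$, and it decays exponentially with all its derivatives.

Choose a nonzero real radial $\varphi\in C_c^\infty(\{1<|\xi|<2\})$ and put
$$f(s,p)=\partial_{p_1}\int_{\mathbb R^{n-1}}e^{ip\cdot\xi}F(|\xi|^{2/n}s)\varphi(\xi)\,d\xi .$$
Then $f$ is real, Schwartz on the closed half-space, and odd in $p_1$, and $\mathcal Lf=0$. Normalize it by $\iint s^{n-2}|\nabla f|^2=1$.

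Multiply $\mathcal Lf=0$ in turn by $sf_s$, by $f$, and by $p\cdot\nabla f$, and integrate by parts. This gives
$$\iint f_s^2=n-1,\qquad\int_{s=0}ff_s=-n,\qquad\int_{s=0}(p\cdot\nabla f)f_s=\frac{(n-1)^2+(n-3)}2 .$$
Hence
$$4\int_{s=0}(f-p\cdot\nabla f)f_s\,dp=-2(n+2)(n-1). \tag{14}$$

We have $f_s(0,p)=\partial_{p_1}[v(|p|)]$, where $v(|p|)$ is a nonzero real-analytic Schwartz function all of whose moments vanish. The function $v$ changes sign infinitely often. Otherwise its product with a suitable polynomial in $|p|^2$ would have positive integral. Its zeros are isolated, so by Rolle's theorem $v'$ has arbitrarily large zeros.

Let $\lambda\to\infty$ through the zeros of $v'$, and set
$$f_\lambda(s,p)=\lambda^{\frac{n-1}2-\frac1n}f(\lambda^{2/n}s,\lambda p).$$
Then $\mathcal Lf_\lambda=0$ and $f_\lambda(s,0)=0$. The derivative $\partial_sf_\lambda$ vanishes on the corner. Outside any neighbourhood of the origin, $f_\lambda\to0$ uniformly with all derivatives.

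**Step 2: a particular solution of the second equation.** Put $c_{ab}=|\nabla f|^2\delta_{ab}-f_{p_a}f_{p_b}$. Then
$$Z:=-2s^{n-3}\sigma_2(f_{pp})=s^{n-3}\sum_{a,b}\partial_{p_a}\partial_{p_b}c_{ab}.$$
We claim that $\mathcal Lh=Z$ has a Schwartz solution on the closed half-space. No boundary condition is imposed.

After Fourier transformation in $p$, the equation is $\hat h''-|\xi|^2s^{n-2}\hat h=\hat Z$. The convolution formula for $\hat Z$ shows that it is smooth and supported in $|\xi|\le4$. It also shows that all $\xi$-derivatives of $\hat Z$ are $O(F(s)(1+s)^{-N})$ for every $N$. We solve the equation in two overlapping ranges.

- For $|\xi|<1$, let $\mathcal Iw(s)=\int_s^\infty(r-s)w(r)\,dr$. Since $\mathcal I(s^{n-2}F)=F$, the equation $\hat h=|\xi|^2\mathcal I(s^{n-2}\hat h)+\mathcal I\hat Z$ is solved by a Neumann series in the norm $\sup|w|/F$.
- For $\xi\ne0$, let $F_\xi(s)=F(|\xi|^{2/n}s)$ and take
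$$\hat h(s,\xi)=-F_\xi(s)\int_0^sF_\xi(r)^{-2}\int_r^\infty F_\xi(r')\hat Z(r',\xi)\,dr'\,dr .$$

Both solutions are smooth in $\xi$ and rapidly decreasing in $s$ with all derivatives, locally uniformly in $\xi$. For the second one, use that $F(s)/F(r)\le Ce^{-(s-r)}$ for $s\ge r$, and that each $F^{(j)}/F$ grows at most polynomially. Gluing by a partition of unity in $\xi$, inverting the Fourier transform, and taking the real part proves the claim.

Let $Q(p)$ be a polynomial of degree at most two. The function $sQ-\frac{s^{n+1}}{n(n+1)}\Delta Q$ is annihilated by $\mathcal L$ and vanishes at $s=0$. Green's identity with this function gives
$$\int Q(p)h(0,p)\,dp=\sum_{a,b} C_{ab}\,\partial_a\partial_bQ,\qquad C_{ab}:=\iint s^{n-2}c_{ab}. \tag{15}$$
The matrix $(C_{ab})$ is positive semidefinite, with trace $n-2$.

The rescaled function $h_\lambda(s,p)=\lambda^{n+1}h(\lambda^{2/n}s,\lambda p)$ satisfies $\mathcal Lh_\lambda=-2s^{n-3}\sigma_2((f_\lambda)_{pp})$.

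**Step 3: correcting the boundary values.** The Poisson kernel of $\mathcal L$ in the half-space is (see [CS])
$$\mathcal P(s,p)=c_n\,s\,R^{-\nu/2},\qquad R=|p|^2+\frac{4s^n}{n^2},\qquad\nu=n-1+\frac2n .$$
One checks directly that $\mathcal L\mathcal P=0$ and that $\int\mathcal P\,dp$ is independent of $s$. The constant $c_n>0$ makes this integral equal to $1$.

Fix $\chi\in C_c^\infty(\{|p|<1\})$ equal to $1$ near $0$. Define
$$b_\lambda(p)=\chi(p)\,\Theta[f_\lambda](0,p)=\frac{4\chi(p)}{1-|p|^2}\,(f_\lambda-p\cdot\nabla f_\lambda)\,\partial_sf_\lambda\Big|_{s=0},$$
$$g_\lambda=h_\lambda+\mathcal P*\big(b_\lambda-h_\lambda(0,\cdot)\big),$$
with convolution in $p$. Then $\mathcal Lg_\lambda=\mathcal Lh_\lambda$. The function $g_\lambda$ is smooth for $s>0$ and continuous up to $s=0$, where it equals $b_\lambda$.

For a test function $\psi(p)$, Taylor's formula together with (14) and (15) gives
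$$\int\psi\,\big(b_\lambda-h_\lambda(0,\cdot)\big)\,dp=-2(n+2)(n-1)\psi(0)-\sum C_{ab}\psi_{ab}(0)+O\big(\|\psi\|_{C^3}/\lambda\big).$$
Also, $b_\lambda$ and $h_\lambda$ tend to $0$ uniformly away from the origin. Split the data with a cutoff near $p=0$, and use the cut-off kernel as the test function. It follows that, uniformly on compact subsets of $\{s\ge0\}\setminus\{0\}$,
$$g_\lambda\to g_\infty:=-2(n+2)(n-1)\mathcal P-\sum C_{ab}\,\partial_{p_a}\partial_{p_b}\mathcal P .$$

We have $\mathcal P_{pp}\ge-(\nu/R)\mathcal P\,I$, with equality at $p=0$. Therefore
$$g_\infty\le\mathcal P\Big[\frac{\nu(n-2)}R-2(n+2)(n-1)\Big],\quad\text{with equality at }p=0. \tag{16}$$
On the curved part of $\partial\mathcal E$ we have $R\ge1$. Since $\nu<n$, the bracket is negative there. On the flat part minus the origin, $g_\infty=0$. So
$$g_\infty\le0\quad\text{on }\partial\mathcal E\setminus\{0\}. \tag{17}$$
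At $(s_*,0)$ we have $R=2/n$, and (16) gives
$$g_\infty(s_*,0)=\tfrac12\,(n^3-7n^2+4)\,\mathcal P(s_*,0)>0. \tag{18}$$
This is the only place where $n\ge7$ is used.

**Step 4: the sign near $\partial\mathcal E$.** We claim that, uniformly in $\zeta\in\partial\mathcal E$,
$$\liminf_{\mathcal E\ni(s,p)\to\zeta}\big(\Theta[f_\lambda]-g_\lambda\big)\ge-o(1)\qquad\text{as }\lambda\to\infty. \tag{19}$$
On the flat part where $\chi=1$, the limit is $0$ by the choice of $b_\lambda$. On the rest of $\partial\mathcal E$, we have $g_\lambda\le o(1)$ by (17). On that set, $\Theta[f_\lambda]\to0$ uniformly outside a fixed small neighbourhood of the corner.

Inside that neighbourhood, use the vanishing of $\partial_sf_\lambda$ on the corner and the equation $\partial_s^2f_\lambda=-s^{n-2}\Delta f_\lambda$. They give
$$|\partial_sf_\lambda|\le o(1)\big(\big|1-|p|^2\big|+s^{n-1}\big)\le o(1)\sqrt{\beta^2+s^n|p|^2}.$$
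Dropping the nonnegative term $s^{n-1}e^2$ from $\Theta$, we get $\Theta[f_\lambda]\ge-o(1)$ there. This proves (19).

Finally, fix a large $\lambda$ and take the pair $f_\lambda$ and $g=g_\lambda-g_\lambda(s_*,0)$. By (18) and (19), the lower limit of $\Theta[f_\lambda]-g$ is positive at every point of $\partial\mathcal E$. This pair has all the properties required in Lemma 6, and the proof of Theorem 3 is complete. ∎
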